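\documentclass[leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\title{On subgroups of free topological products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\fab}{F^{ab}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
We prove the Kurosh subgroup theorem for open subgroups of free products of arbitrary topological groups. Such a subgroup is the free topological product of a discrete free group and of its intersections with suitable conjugates of the factors. Earlier versions of this theorem require the factors to be $k_\omega$-spaces. The result extends to amalgams, HNN extensions, and graphs of topological groups, and also to subgroups with a locally compact coset space and continuous transversals. We then show that local compactness cannot be omitted. For non-trivial metrizable groups $A$ and $B$, the kernel of $A\ast B\to A\times B$ is a free topological group if and only if $A$ and $B$ are locally compact. Similarly, a non-trivial normal subgroup of a free topological group is never free if the quotient is metrizable but not locally compact.
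\end{abstract}

\maketitle

\section{Introduction}

The Kurosh theorem describes each subgroup $H$ of a free product as the free product of a free group and of intersections of $H$ with conjugates of the factors. When the factors are topological groups, their free product has a natural group topology, introduced by Graev \cite{Graev50} (see also \cite{Morris}). One then wants to know whether the Kurosh decomposition also describes the topology of $H$. The difficulty is that Graev's topology is defined by a universal property, which says nothing directly about homomorphisms defined only on a subgroup. In this paper, we show that the decomposition is topological for every open subgroup, with no hypothesis on the factors. We also determine how far this remains true for subgroups that are not open.

Some restriction on $H$ is unavoidable, since even closed subgroups of free topological groups need not be free topological groups \cite{Graev48}. The classical positive results concern Hausdorff $k_\omega$-spaces, that is, direct limits of increasing sequences of compact Hausdorff spaces. In this setting the free constructions are quotients of spaces of words. Brown and Hardy \cite{BH} used topological groupoids to obtain a Kurosh theorem for open subgroups in the $k_\omega$ setting, and Nickolas \cite{Nickolas81} proved one for subgroups with suitable continuous transversals. The corresponding Schreier theorem appears in \cite{BH,Nickolas75}.

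For open subgroups, the $k_\omega$ hypothesis was later removed by Morris and Pestov \cite{MP} in the case of free abelian topological groups. Brazas \cite{Brazas} removed it for free topological groups by means of semicoverings. To our knowledge, the case of free products has remained open. The profinite analogue, in which open subgroups have finite index, is well known \cite{BNW,GR}.

In Section \ref{sectionlc}, we treat the topological part of the problem separately from the algebraic part. We say that a family of maps into a topological group $G$ \textit{determines} $G$ if the topology of $G$ is the finest group topology for which these maps are continuous. This property passes to subgroups in the following way.

\begin{theorem}\label{rewritingtheorem}
Suppose $G$ is determined by maps $f_i:Z_i\to G$, $i\in I$, whose images generate $G$. Let $H$ be a subgroup whose coset space $Y=H\backslash G$ is locally compact and admits a continuous transversal $s:Y\to G$. Then $H$ is determined by the maps
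\[Y\times Z_i\to H,\qquad (y,z)\mapsto s(y)\,f_i(z)\,s(yf_i(z))^{-1}.\]
\end{theorem}

The proof uses the Krasner--Kaloujnine embedding into a wreath product \cite{KK}. Ribes and Steinberg \cite{RS} used this embedding to prove the subgroup theorems for abstract and profinite groups. Here the base of the wreath product is a group of continuous functions on $Y$, and this allows us to avoid any description of the open sets of $G$. In Section \ref{sectionopen}, we deduce our main result.

\begin{theorem}\label{kuroshtheorem}
Let $G=\coprod_{i\in I}G_i$ be the free topological product of an arbitrary family of topological groups and let $H$ be an open subgroup of $G$. There are sets $D_i$ of representatives for the double cosets $H\backslash G/G_i$ and a discrete free subgroup $F\leq H$ such that $H$ is the free topological product
\[H=F\ast\coprod_{i\in I}\ \coprod_{d\in D_i}\left(H\cap dG_id^{-1}\right),\]
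where all subgroups have the topology inherited from $G$. In fact, every algebraic decomposition of $H$ of this form is a free topological product.
\end{theorem}

The same argument applies to fundamental groups of graphs of topological groups (Corollary \ref{graphcorollary}).

Theorem \ref{rewritingtheorem} also gives Kurosh and Schreier theorems for subgroups with continuous transversals, provided that the coset space is locally compact (Corollaries \ref{kuroshlc} and \ref{schreierlc}). The $k_\omega$ theorems need no such proviso, so one might hope to remove it. In Sections \ref{sectionmodules} and \ref{sectionnormal}, we show that this is impossible.

\begin{theorem}\label{normaltheorem}
Let $X$ be a based Tychonoff space and let $N$ be a non-trivial closed normal subgroup of the free topological group $F(X)$ such that $F(X)/N$ is metrizable. If $N$ is a free topological group, or even a retract of one, then $F(X)/N$ is locally compact.
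\end{theorem}

This obstruction does not arise in the $k_\omega$ setting, because metrizable $k_\omega$-spaces are locally compact. Combining our positive and negative results, we obtain a complete answer for two standard subgroups that always have continuous transversals.

\begin{theorem}\label{ifftheorem}
Let $A$, $B$, and $Q$ be non-trivial metrizable topological groups.
\begin{enumerate}
\item The Cartesian subgroup $\ker(A\ast B\to A\times B)$ is a free topological group if and only if $A$ and $B$ are locally compact.
\item The kernel of the canonical homomorphism $F(Q)\to Q$ is a free topological group if and only if $Q$ is locally compact.
\end{enumerate}
\end{theorem}

Section \ref{sectionsummary} collects the implications in a diagram.

\section{Notation and Preliminaries}\label{sectionprelims}

A \textit{map} is a continuous function. No separation axioms are assumed unless they are stated. A space is \textit{locally compact} if each point has a neighborhood base of compact sets. A topological group $K$ is a \textit{retract} of $G$ if there are continuous homomorphisms $\iota:K\to G$ and $\rho:G\to K$ with $\rho\circ\iota=id_K$. We write $[g,h]=ghg^{-1}h^{-1}$.

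\subsection{Final group topologies}

Let $G$ be a group and let $f_i:Z_i\to G$ be functions defined on topological spaces. The supremum of all group topologies on $G$ that make every $f_i$ continuous is again such a topology. We call it the \textit{final group topology} of the family. Thus a family determines a topological group $G$ when its final group topology is the given topology of $G$.

\begin{lemma}\label{finallemma}
A family of maps $f_i:Z_i\to G$ determines the topological group $G$ if and only if the following holds: a homomorphism $\phi:G\to T$ to a topological group is continuous whenever every $\phi\circ f_i$ is continuous.
\end{lemma}

\begin{proof}
Suppose the family determines $G$ and every $\phi\circ f_i$ is continuous. The preimages under $\phi$ of the open sets of $T$ form a group topology that makes every $f_i$ continuous. Hence these preimages are open in $G$. For the converse, let $T$ be the group $G$ with the final group topology and let $\phi$ be the identity.
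\end{proof}

\begin{remark}\label{enlargeremark}
By Lemma \ref{finallemma}, a determining family is still determining after further maps are added to it. It is also still determining if each $f_i$ is replaced by the inclusion of a subspace of $G$ that contains $f_i(Z_i)$.
\end{remark}

\subsection{Free constructions}

The \textit{free topological product} $\coprod_iG_i$ of topological groups $G_i$ is their algebraic free product with the final group topology of the inclusions. For two factors we write $A\ast B$. Each factor is a retract of the product and is therefore topologically embedded in it.

The \textit{free topological group} $F(X)$ on a based space $(X,x_0)$ is taken in the sense of Graev \cite{Graev48}. It is the free group on $X\setminus\{x_0\}$ with the final group topology of the function $\sigma:X\to F(X)$ that inserts the generators and sends $x_0$ to $1$. Markov's free topological group on a space $Z$ is $F(Z_+)$, where $Z_+$ is $Z$ with an isolated basepoint added. A topological group is always based at its identity.

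The \textit{free abelian topological group} $\fab(X)$ is the abelianization of $F(X)$ with the quotient topology. Every based map from $X$ to an abelian topological group extends uniquely to a continuous homomorphism on $\fab(X)$. We need the following case of Tkachenko's completeness theorem.

\begin{theorem}[{\cite{Tkachenko}, see \cite[Section 7.9]{AT}}]\label{tkachenkotheorem}
If $Z$ is a metrizable space, then the abelian topological group $\fab(Z_+)$ is complete.
\end{theorem}

\subsection{Actions and derivations}

Suppose a topological group $G$ acts on the left on a topological group $M$ by automorphisms. We call the action \textit{continuous} if $G\times M\to M$ is jointly continuous. In that case $M\rtimes G$ is a topological group in the product topology. If $M$ is also abelian, we call it a \textit{topological $G$-module}.

A \textit{derivation} is a function $\delta:G\to M$ satisfying $\delta(gh)=\delta(g)\,(g\cdot\delta(h))$. Equivalently, $g\mapsto(\delta(g),g)$ is a homomorphism $G\to M\rtimes G$. In particular, a derivation may be prescribed freely on a basis of a free group, and derivations on the factors of a free product extend uniquely to the product.

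\begin{lemma}\label{derivationlemma}
Suppose $G$ is determined by maps $f_i:Z_i\to G$ and acts continuously on $M$. A derivation $\delta:G\to M$ is continuous whenever every $\delta\circ f_i$ is continuous.
\end{lemma}

\begin{proof}
Apply Lemma \ref{finallemma} to the homomorphism $g\mapsto(\delta(g),g)$.
\end{proof}

Let $C(Y,T)$ be the space of maps $Y\to T$ with the compact-open topology. For locally compact $Y$ we have the exponential law: a function $Z\to C(Y,T)$ is continuous if and only if its adjoint $Y\times Z\to T$ is continuous. In particular, evaluation $Y\times C(Y,T)\to T$ is continuous.

\begin{lemma}\label{functiongrouplemma}
Let $Y$ be a locally compact space with a continuous right $G$-action and let $T$ be a topological group. Then $C(Y,T)$ is a topological group under pointwise multiplication, and $(g\cdot\alpha)(y)=\alpha(yg)$ defines a continuous action of $G$ on $C(Y,T)$ by automorphisms.
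\end{lemma}

\begin{proof}
The adjoints of multiplication, inversion, and the action are
\[(y,\alpha,\beta)\mapsto\alpha(y)\beta(y),\qquad (y,\alpha)\mapsto\alpha(y)^{-1},\qquad (y,g,\alpha)\mapsto\alpha(yg).\]
Each is continuous because evaluation is continuous.
\end{proof}

\section{Subgroups with locally compact coset space}\label{sectionlc}

Let $H$ be a subgroup of a topological group $G$ and give the set $Y=H\backslash G$ of right cosets the quotient topology. The projection $G\to Y$ is open. Hence $G\times G\to Y\times G$ is a quotient map, and the right action of $G$ on $Y$ is continuous.

A \textit{transversal} is a function $s:Y\to G$ such that $s(H)=1$ and $s(y)\in y$ for all $y$. Its \textit{rewriting function} is
\[c:Y\times G\to H,\qquad c(y,g)=s(y)\,g\,s(yg)^{-1}.\]
For $y\in Y$, $g,g'\in G$, and $h\in H$, we have
\begin{equation}\label{cocycle}
c(y,gg')=c(y,g)\,c(yg,g')\qquad\text{and}\qquad c(H,h)=h.
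\end{equation}

\begin{proof}[Proof of Theorem \ref{rewritingtheorem}]
Put $r_i(y,z)=c(y,f_i(z))$, and let $T$ be the group $H$ with the final group topology of the functions $r_i:Y\times Z_i\to H$. Since $s$ is continuous, each $r_i$ is continuous for the subspace topology of $H$. Thus the identity $T\to H$ is continuous, and we must show that its inverse is continuous.

For $g\in G$, define a function $\delta(g):Y\to T$ by $\delta(g)(y)=c(y,g)$. By \eqref{cocycle},
\[\delta(gg')(y)=\delta(g)(y)\,\delta(g')(yg)\qquad\text{and}\qquad\delta(g^{-1})(y)=\delta(g)(yg^{-1})^{-1}.\]
Therefore the elements $g$ for which $\delta(g):Y\to T$ is continuous form a subgroup of $G$. This subgroup contains every $f_i(z)$, so it is all of $G$.

We obtain a derivation $\delta:G\to C(Y,T)$ for the continuous action of Lemma \ref{functiongrouplemma}. The adjoint of $\delta\circ f_i$ is $r_i:Y\times Z_i\to T$, which is continuous by the definition of $T$. By Lemma \ref{derivationlemma}, $\delta$ is continuous. Evaluating at the coset $H$, we see that $g\mapsto c(H,g)$ is a continuous function $G\to T$. By \eqref{cocycle}, its restriction to $H$ is the identity $H\to T$.
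\end{proof}

The combinatorial proofs of the Kurosh theorem use one transversal for each factor. The next definition records the properties that we need. Systems with these properties exist for every subgroup of a free product; see, for example, \cite{RS}.

\begin{definition}\label{kuroshsystemdef}
Let $H\leq G=\coprod_{i\in I}G_i$ and fix an index $0\in I$. A \textit{Kurosh system} for $H$ consists of transversals $s_i:Y\to G$ and sets $D_i$ of representatives for $H\backslash G/G_i$, $i\in I$, such that
\begin{enumerate}
\item $s_i(y)\in dG_i$ whenever $d\in D_i$ and $y\subseteq HdG_i$,
\item the non-trivial elements of $S=\{s_i(y)s_0(y)^{-1}\mid i\in I,\ y\in Y\}$ form a basis of a free group $F$, and $H$ is algebraically the free product of $F$ and the groups $H\cap dG_id^{-1}$, $i\in I$, $d\in D_i$.
\end{enumerate}
The system is \textit{continuous} if every $s_i$ is continuous.
\end{definition}

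When $H$ is not open, the groups $H\cap dG_id^{-1}$ may accumulate on one another. They must then be considered together, as the subspace
\[E_i=\bigcup_{d\in D_i}\left(H\cap dG_id^{-1}\right).\]

\begin{corollary}\label{kuroshlc}
Suppose $H\leq\coprod_iG_i$ has a locally compact coset space and a continuous Kurosh system. Then $H$ is determined by the inclusions of the subspaces $S$ and $E_i$, $i\in I$.
\end{corollary}

\begin{proof}
Let $c_i$ be the rewriting function of $s_i$ and put $t_i(y)=s_i(y)s_0(y)^{-1}\in S$. If $x\in G_i$, then $y$ and $yx$ lie in the same double coset $HdG_i$. Condition (1) gives $c_i(y,x)\in H\cap dG_id^{-1}\subseteq E_i$. Moreover,
\[c_0(y,x)=t_i(y)^{-1}\,c_i(y,x)\,t_i(yx).\]
Thus, if a homomorphism $\phi:H\to T$ is continuous on $S$ and on every $E_i$, then $\phi\circ c_0$ is continuous on every $Y\times G_i$. By Theorem \ref{rewritingtheorem}, $\phi$ is continuous.
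\end{proof}

A transversal for a subgroup $H$ of a free group is a \textit{Schreier transversal} if its image is closed under taking initial segments of reduced words. In that case, Schreier's theorem states that the non-trivial elements $c(y,x)$, where $y$ is a coset and $x$ is a free generator, form a basis of $H$.

\begin{corollary}\label{schreierlc}
If $H\leq F(X)$ has a locally compact coset space and a continuous Schreier transversal, then $H$ is a free topological group.
\end{corollary}

\begin{proof}
Let $S=\{c(y,\sigma(x))\mid y\in Y,\ x\in X\}$, based at $1$. The group $H$ is free on $S\setminus\{1\}$. By Theorem \ref{rewritingtheorem} and Remark \ref{enlargeremark}, it is determined by the inclusion of $S$. Hence $H\cong F(S)$.
\end{proof}

\section{The Kurosh theorem for open subgroups}\label{sectionopen}

The coset space of an open subgroup is discrete, so it is locally compact and all transversals are continuous. When the determining maps are homomorphisms, Theorem \ref{rewritingtheorem} takes a form that does not mention transversals.

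\begin{lemma}\label{openlemma}
Suppose $G$ is determined by continuous homomorphisms $f_i:G_i\to G$ and $H$ is an open subgroup of $G$. For $g\in G$, let $G_{i,g}$ be the open subgroup $f_i^{-1}(g^{-1}Hg)$ of $G_i$ and define
\[f_{i,g}:G_{i,g}\to H,\qquad f_{i,g}(x)=gf_i(x)g^{-1}.\]
If $D_i$ is any set of representatives for $H\backslash G/f_i(G_i)$, then the homomorphisms $f_{i,d}$, $i\in I$, $d\in D_i$, determine $H$.
\end{lemma}

\begin{proof}
Let $\phi:H\to T$ be a homomorphism to a topological group such that every $\phi\circ f_{i,d}$ is continuous. By Lemma \ref{finallemma}, it is enough to show that $\phi$ is continuous.

We first check that $\phi\circ f_{i,g}$ is continuous for every $g\in G$. Write $g=hdf_i(u)$ with $h\in H$, $d\in D_i$, and $u\in G_i$. Conjugation by $u$ maps $G_{i,g}$ continuously into $G_{i,d}$, and
\[\phi(f_{i,g}(x))=\phi(h)\,\phi(f_{i,d}(uxu^{-1}))\,\phi(h)^{-1}.\]
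The right side is continuous in $x$.

Let $Z$ be the set $G$ with the discrete topology, and add the identity $Z\to G$ to the family $\{f_i\}$. The enlarged family determines $G$, and its images generate $G$. Choose any transversal $s$ on the discrete space $Y=H\backslash G$, and let $c$ be its rewriting function. Every function on $Y\times Z$ is continuous. By Theorem \ref{rewritingtheorem}, it remains to show that $x\mapsto\phi(c(y,f_i(x)))$ is continuous on $G_i$ for each $y\in Y$ and $i\in I$.

Put $g=s(y)$. If $x\in G_{i,g}$, then $yf_i(x)=y$. Hence \eqref{cocycle} gives
\[c(y,f_i(xu))=f_{i,g}(x)\,c(y,f_i(u))\qquad\text{for all }x\in G_{i,g},\ u\in G_i.\]
Our function is therefore continuous on each coset $G_{i,g}u$. These cosets form an open cover of $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kuroshtheorem}]
The algebraic Kurosh theorem \cite[Section I.5.5]{Serre} provides sets $D_i$ and a free subgroup $F$ for which the stated decomposition holds as an equality of abstract groups. Fix any such decomposition.

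Apply Lemma \ref{openlemma} to the inclusions $f_i:G_i\to G$. These are topological embeddings, so $f_{i,d}$ is a homeomorphism onto the subspace $H\cap dG_id^{-1}$. Thus $H$ is determined by the inclusions of these subspaces. By Remark \ref{enlargeremark}, we may add the inclusion of $F$, where $F$ is given the discrete topology. This says exactly that $H$ is the free topological product of the discrete group $F$ and the groups $H\cap dG_id^{-1}$. Since the factors of a free topological product are embedded, $F$ is also discrete as a subspace of $H$.
\end{proof}

\begin{example}
Suppose $A_0\leq A$ and $B_0\leq B$ are open subgroups of finite indices $m$ and $n$, and let $H\leq A\ast B$ be the preimage of $A_0\times B_0$. The quotient of the Bass--Serre tree by $H$ is the complete bipartite graph on $m+n$ vertices with parts of sizes $m$ and $n$. Hence $H$ is the free topological product of $n$ copies of $A_0$, $m$ copies of $B_0$, and a discrete free group of rank $(m-1)(n-1)$.

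For instance, let $A=B=\bbq^{\times}$ with the topology inherited from $\bbr$; this is not a $k_\omega$-space. Then $A\ast B$ has an open subgroup of index $4$ that is the free topological product of $\bbz$ and four copies of $\bbq_{>0}$.
\end{example}

Lemma \ref{openlemma} does not depend on the relations among the groups $G_i$, so it applies equally well to amalgams and HNN extensions. Consider a connected graph of groups, in the sense of \cite{Serre}, whose vertex groups $G_v$ are topological groups. We give its fundamental group $G$ the final group topology of the canonical injections $G_v\to G$. These injections are not assumed to be topological embeddings.

The structure theorem \cite[Section I.5.4]{Serre} identifies any subgroup $H\leq G$ with the fundamental group of a graph of groups. Its vertex groups are the groups $H\cap dG_vd^{-1}$, where $v$ runs through the vertices and $d$ runs through a set of representatives for $H\backslash G/G_v$. We topologize $H\cap dG_vd^{-1}$ by identifying it with the subspace $d^{-1}Hd\cap G_v$ of $G_v$.

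\begin{corollary}\label{graphcorollary}
If $H$ is an open subgroup of the fundamental group of a graph of topological groups, then the isomorphism given by the structure theorem is an isomorphism of topological groups.
\end{corollary}

\begin{proof}
The injections of the new vertex groups into $H$ are the homomorphisms $f_{v,d}$ of Lemma \ref{openlemma}, and these determine $H$.
\end{proof}

\section{Modules over metrizable groups}\label{sectionmodules}

The abelianization of a normal subgroup $N\leq G$ is a topological $G/N$-module. In this section, we show that joint continuity of such an action can prevent the module from being a free abelian topological group. A related phenomenon was studied by Megrelishvili \cite{Megrelishvili}: a continuous action on a space need not extend to a continuous action on its free topological group. In our situation the action is not required to preserve a basis, and every possible basis must be excluded. We do this with a support argument of the kind used by Arhangel'skii \cite{Arhangelskii} for linear homeomorphisms of function spaces.

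Throughout the section, $Q$ is a metrizable topological group. Fix a compatible right-invariant metric $d$, with open balls $B(q,r)$. Then $d'(p,q)=d(p^{-1},q^{-1})$ is a compatible left-invariant metric. The balls $U_k=B(1,1/k)$ are symmetric and form a neighborhood base at $1$.

Let $\bbr[Q]$ be the real vector space with basis $Q$, on which $Q$ acts by left multiplication. The \textit{support} of $m=\sum_qm_qq$ is the finite set $\supp m=\{q\mid m_q\neq0\}$. For a function $f:Q\to\bbr$, put $\langle f,m\rangle=\sum_qm_qf(q)$.

\begin{definition}\label{admissibledef}
A set $\Phi$ of functions $Q\to\bbr$ is \textit{admissible} if there is a neighborhood $U$ of $1$ such that, for every $y\in Q$,
\[\sup_{f\in\Phi,\ q\in Uy}|f(q)|<\infty\qquad\text{and}\qquad\lim_{v\to1}\ \sup_{f\in\Phi,\ q\in Uy}|f(qv)-f(q)|=0.\]
\end{definition}

Finite unions of admissible sets are admissible. We give $\bbr[Q]$ the vector space topology defined by the seminorms $p_\Phi(m)=\sup_{f\in\Phi}|\langle f,m\rangle|$, where $\Phi$ is admissible and non-empty.

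\begin{lemma}\label{modulelemma}
$\bbr[Q]$ is a topological $Q$-module.
\end{lemma}

\begin{proof}
Write $f^g(q)=f(gq)$, so that $\langle f,gm\rangle=\langle f^g,m\rangle$. Let $\Phi$ be admissible with neighborhood $U$.

Fix $g\in Q$. The set $\{f^g\mid f\in\Phi\}$ is admissible with neighborhood $g^{-1}Ug$, because $q\in g^{-1}Ugy$ implies $gq\in U(gy)$. Hence $m\mapsto gm$ is continuous.

Next, choose a neighborhood $V$ of $1$ with $VV\subseteq U$. The set $\Psi=\{f^g\mid f\in\Phi,\ g\in V\}$ is admissible with neighborhood $V$, because $g\in V$ and $q\in Vy$ imply $gq\in Uy$. Since $p_\Phi(gm)\leq p_\Psi(m)$ for all $g\in V$, the action is continuous at $(1,0)$.

For $g_0,y\in Q$, we have $gy=(g_0y)v$, where $v=(g_0y)^{-1}gy$ tends to $1$ as $g\to g_0$. Thus $p_\Phi(gy-g_0y)\to0$ as $g\to g_0$. By linearity, $g\mapsto gm$ is continuous for each $m$.

Continuity at an arbitrary point $(g_0,m_0)$ follows from these three facts and the identity
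\[gm-g_0m_0=(gg_0^{-1})\,g_0(m-m_0)+(gm_0-g_0m_0).\qedhere\]
\end{proof}

\begin{proposition}\label{moduleprop}
Let $L$ be a topological $Q$-module that admits a non-zero continuous $Q$-equivariant homomorphism $\partial:L\to\bbr[Q]$. If the topological group $L$ is a retract of a free abelian topological group, then $Q$ is locally compact.
\end{proposition}

We fix some notation for the proof. We may assume that $Q$ is not discrete. Let $\iota:L\to\fab(X)$ and $\rho:\fab(X)\to L$ be continuous homomorphisms with $\rho\circ\iota=id_L$. For $w\in L$, write
\[\iota(w)=\sum_{x\neq x_0}w(x)\,\sigma(x)\quad\text{with }w(x)\in\bbz,\qquad\text{and put}\qquad\ell(w)=\sum_{x\neq x_0}|w(x)|.\]
A based map $\theta$ from $X$ to an abelian topological group induces the continuous homomorphism $\widehat\theta(w)=\sum_xw(x)\theta(x)$ on $L$. Every continuous homomorphism $\psi$ from $L$ to an abelian topological group has this form, with $\theta=\psi\circ\rho\circ\sigma$.

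Choose $z\in L$ with $\partial z\neq0$. After translating $z$, we may assume that the coefficient $\kappa$ of $1$ in $\partial z$ is non-zero. Choose a sequence $v_n\to1$ in $Q$ such that $v_n^{-1}\notin\supp\partial z$ for all $n$, and put
\[z_n=v_nz-z.\]
Then $z_n\to0$ in $L$, and the coefficient of $1$ in $\partial z_n$ is $-\kappa$.

\begin{lemma}\label{boundedlemma}
If $U_k$ is not totally bounded with respect to $d$, then there are points $q_n\in U_k$ and a based map $\theta_k:X\to\bbr$ with $|\theta_k|\leq1$ such that $|\widehat{\theta_k}(q_nz_n)|\geq1$ for infinitely many $n$.
\end{lemma}

\begin{proof}
There are $r>0$ and an infinite subset of $U_k$ whose points have mutual $d$-distance at least $4r$. From this subset, choose $q_1,q_2,\dots$ inductively so that, with $w_n=q_nz_n$, we have $q_n\notin\supp\partial w_m$ for $m<n$. The coefficient of $q_n$ in $\partial w_n$ is $-\kappa$. In particular, the points $q_n$ are distinct.

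Let $\beta_n(q)=\max\{0,1-d'(q,q_n)/\epsilon_n\}$. We take $\epsilon_n>0$ so small that $\beta_n$ vanishes outside $B(q_n,r)$ and at every point of $\bigcup_{m\leq n}\supp\partial w_m$ other than $q_n$. Then
\[\langle\beta_n,\partial w_n\rangle=-\kappa\qquad\text{and}\qquad\langle\beta_n,\partial w_m\rangle=0\quad\text{for }m<n.\]
We can therefore choose real numbers $a_1,a_2,\dots$ successively so that $f=\sum_na_n\beta_n$ satisfies
\begin{equation}\label{growth}
|\langle f,\partial w_n\rangle|>n\,\ell(w_n)\qquad\text{for all }n.
\end{equation}

We claim that $\{f\}$ is admissible with neighborhood $U=B(1,r/2)$. Fix $y\in Q$. The ball $B(y,r)$ meets at most one of the balls $B(q_n,r)$. Hence $f$ agrees on $B(y,r)$ with a bounded $d'$-Lipschitz function. If $q=uy\in Uy$ and $d(yv,y)<r/2$, then $q\in B(y,r)$ and
\[d(qv,y)\leq d(uyv,yv)+d(yv,y)=d(u,1)+d(yv,y)<r.\]
So $qv\in B(y,r)$ as well. Since $d'(qv,q)=d'(v,1)$, the claim follows.

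Thus $w\mapsto\langle f,\partial w\rangle$ is a continuous homomorphism $L\to\bbr$. It equals $\widehat\theta$ for some based map $\theta:X\to\bbr$. For real $t\neq0$, define the integer
\[\mu_n(t)=\sum_{\theta(x)=t}w_n(x).\]
Then $\mu_n$ has finite support, $\sum_t|\mu_n(t)|\leq\ell(w_n)$, and $\sum_t\mu_n(t)\,t=\langle f,\partial w_n\rangle$. By \eqref{growth}, the support of $\mu_n$ is non-empty, and a point $t_n$ of largest absolute value in it satisfies $|t_n|>n$.

Choose $n_1<n_2<\cdots$ with $|t_{n_{j+1}}|>|t_{n_j}|+2$. Let $\chi_j:\bbr\to[0,1]$ be a map that equals $1$ at $t_{n_j}$, vanishes outside $(t_{n_j}-1,t_{n_j}+1)$, and vanishes at the other points of the support of $\mu_{n_j}$. These intervals are pairwise disjoint, form a locally finite family, and do not contain $0$. Hence, for any signs $e_j=\pm1$, the sum $\chi=\sum_je_j\chi_j$ is a map $\bbr\to[-1,1]$ with $\chi(0)=0$.

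If $i>j$, then $\chi_i$ vanishes on the support of $\mu_{n_j}$. Therefore
\[\sum_t\mu_{n_j}(t)\chi(t)=b_j+e_j\,\mu_{n_j}(t_{n_j}),\]
where $b_j$ depends only on $e_1,\dots,e_{j-1}$. Since $\mu_{n_j}(t_{n_j})$ is a non-zero integer, we can choose the signs successively so that each of these sums has absolute value at least $1$. Put $\theta_k=\chi\circ\theta$. The displayed sum is $\widehat{\theta_k}(w_{n_j})$, which proves the lemma.
\end{proof}

\begin{lemma}\label{precompactlemma}
Some $U_k$ is totally bounded with respect to $d$.
\end{lemma}

\begin{proof}
Suppose not. For each $k$, take a map $\theta_k$ and points $q_{k,n}\in U_k$ as in Lemma \ref{boundedlemma}. Define
\[\Theta:X\to\ell^\infty,\qquad\Theta(x)=\left(2^{-k}\theta_k(x)\right)_{k\geq1}.\]
This is a uniform limit of based maps, so $\widehat\Theta:L\to\ell^\infty$ is a continuous homomorphism.

The action of $Q$ on $L$ is continuous at $(1,0)$. Hence there are an index $k$ and a neighborhood $V$ of $0$ in $L$ such that $\|\widehat\Theta(qw)\|\leq1$ for all $q\in U_k$ and $w\in V$. Since $z_n\to0$, we have $2^{k+1}z_n\in V$ for all large $n$. For these $n$,
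\[2^{-k}\,|\widehat{\theta_k}(q_{k,n}z_n)|\leq\|\widehat\Theta(q_{k,n}z_n)\|\leq2^{-k-1}.\]
This contradicts the choice of $\theta_k$.
\end{proof}

\begin{lemma}\label{cauchylemma}
If a sequence $(q_n)$ in $Q$ is Cauchy for both $d$ and $d'$, then it has a convergent subsequence.
\end{lemma}

\begin{proof}
We first show that $(q_nz)$ is a Cauchy sequence in $L$. Given a neighborhood $W$ of $0$, choose neighborhoods $U$ of $1$ and $V$ of $0$ with $U\cdot V\subseteq W$. Since $(q_n)$ is $d$-Cauchy, there is an $N$ such that $q_mq_N^{-1}\in U$ for all $m\geq N$. Since $(q_n)$ is $d'$-Cauchy, $q_m^{-1}q_n\to1$ as $m,n\to\infty$. Thus $q_N(q_m^{-1}q_nz-z)\in V$ for all large $m$ and $n$, and then
\[q_nz-q_mz=(q_mq_N^{-1})\,q_N(q_m^{-1}q_nz-z)\in W.\]

Let $\Phi$ be the set of functions $Q\to[-1,1]$ that are $1$-Lipschitz for $d'$. This set is admissible, and $p_\Phi$ is a norm. Let $Z$ be the normed space $(\bbr[Q],p_\Phi)$, so that $\partial:L\to Z$ is continuous. Write $[m]$ for the generator of $\fab(Z_+)$ corresponding to $m\in Z$. Let $\varepsilon:\fab(Z_+)\to Z$ be the continuous homomorphism with $\varepsilon[m]=m$.

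The based map $\theta(x)=[\partial\rho\sigma(x)]-[0]$ induces a continuous homomorphism $\widehat\theta:L\to\fab(Z_+)$ with $\varepsilon\circ\widehat\theta=\partial$. By Theorem \ref{tkachenkotheorem}, the Cauchy sequence $\widehat\theta(q_nz)$ converges. Applying $\varepsilon$, we find $m\in\bbr[Q]$ such that
\[p_\Phi(q_n\partial z-m)\to0.\]

Suppose $(q_n)$ has no convergent subsequence. Since $\supp m$ is finite, there is $\eta\in(0,1]$ such that $d'(q_n,y)\geq\eta$ for all $y\in\supp m$ and all large $n$. After decreasing $\eta$, we also have $d'(q_n,q_ny)=d'(1,y)\geq\eta$ for all $y\in\supp\partial z$ other than $1$. The function $f_n(q)=\max\{0,\eta-d'(q,q_n)\}$ belongs to $\Phi$, and for large $n$,
\[\langle f_n,q_n\partial z-m\rangle=\kappa\eta.\]
Since $\kappa\eta\neq0$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moduleprop}]
By Lemma \ref{precompactlemma}, some $U_k$ is totally bounded for $d$. Since $U_k$ is symmetric, it is also totally bounded for $d'$. Every sequence in $U_k$ therefore has a subsequence that is Cauchy for both metrics. By Lemma \ref{cauchylemma}, it has a subsequence that converges in $Q$. Hence the closure of $U_k$ is compact.
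\end{proof}

\section{Normal subgroups with metrizable quotient}\label{sectionnormal}

\begin{lemma}\label{obstructionlemma}
Let $N$ be a normal subgroup of a topological group $G$ such that $Q=G/N$ is metrizable, and let $G$ act on $\bbr[Q]$ through the projection $\pi:G\to Q$. Suppose some continuous derivation $\delta:G\to\bbr[Q]$ does not vanish on $N$. If $N$ is a retract of a free topological group, then $Q$ is locally compact.
\end{lemma}

\begin{proof}
Let $L=N/[N,N]$ with the quotient topology. Conjugation induces an action of $Q$ on $L$. This action is continuous because $G\times N\to Q\times L$ is an open continuous surjection. If $N$ is a retract of $F(X)$, then $L$ is a retract of $\fab(X)$.

Since $N$ acts trivially on $\bbr[Q]$, the restriction of $\delta$ to $N$ is a homomorphism. For $g\in G$ and $w\in N$, we have
\[\delta(gwg^{-1})=\delta(g)+\pi(g)\delta(w)+\pi(g)\delta(g^{-1})=\pi(g)\delta(w).\]
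Thus $\delta$ induces a non-zero continuous equivariant homomorphism $L\to\bbr[Q]$, and Proposition \ref{moduleprop} applies.
\end{proof}

To construct derivations on a free group $F$, we use the Fox derivatives \cite{Fox}. For a normal subgroup $N$ and a free generator $x$, let $D_x:F\to\bbz[F/N]$ be the derivation that takes the value $1$ at $x$ and $0$ at the other generators. Magnus' embedding theorem \cite{Magnus} states that an element $w\in N$ satisfies $D_x(w)=0$ for all $x$ if and only if $w\in[N,N]$.

\begin{proof}[Proof of Theorem \ref{normaltheorem}]
Put $Q=F(X)/N$. As an abstract group, $N$ is free and non-trivial, so there is an element $w\in N\setminus[N,N]$. Choose a generator $x$ with $D_x(w)\neq0$. Since $X$ is Tychonoff, there is a map $t:X\to\bbr$ with $t(x)=1$ that vanishes at $x_0$ and at every other generator occurring in $w$.

Let $\delta:F(X)\to\bbr[Q]$ be the derivation with $\delta(\sigma(x'))=t(x')\cdot1$ for all $x'\in X$. The function $\delta\circ\sigma$ is continuous because $\bbr[Q]$ is a topological vector space. By Lemmas \ref{derivationlemma} and \ref{modulelemma}, $\delta$ is continuous. Since $\delta$ and $D_x$ agree on the generators occurring in $w$, we have $\delta(w)=D_x(w)\neq0$. The theorem now follows from Lemma \ref{obstructionlemma}.
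\end{proof}

\begin{proof}[Proof of Theorem \ref{ifftheorem}]
(1) Let $K$ be the Cartesian subgroup. The projection $A\ast B\to A\times B$ has the continuous section $(a,b)\mapsto ab$. It is therefore a quotient map, and it identifies the coset space of $K$ with $A\times B$.

Recall that $K$ meets the conjugates of $A$ and $B$ trivially and is freely generated by the commutators $[a,b]$ with $a\neq1\neq b$ \cite[Section I.1.3]{Serre}. Put
\[s_A(a,b)=ba,\qquad s_B(a,b)=ab,\qquad D_A=B,\qquad D_B=A,\]
and take $s_0=s_A$. This is a continuous Kurosh system for $K$, with $S=\{[a,b]\mid a\in A,\ b\in B\}$ and $E_A=E_B=\{1\}$. If $A$ and $B$ are locally compact, then Corollary \ref{kuroshlc} gives $K\cong F(S)$.

Conversely, suppose $K$ is a retract of a free topological group. Let $\delta:A\ast B\to\bbr[A\times B]$ be the derivation with $\delta(a)=a-1$ for $a\in A$ and $\delta(b)=0$ for $b\in B$. By Lemmas \ref{derivationlemma} and \ref{modulelemma}, $\delta$ is continuous. If $a\neq1\neq b$, then
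\[\delta([a,b])=(a-1)+ab(a^{-1}-1)=a+b-ab-1\neq0.\]
By Lemma \ref{obstructionlemma}, $A\times B$ is locally compact. Hence so are $A$ and $B$.

(2) The map $\sigma:Q\to F(Q)$ is a continuous section of $F(Q)\to Q$. Thus the coset space of the kernel $N$ is $Q$. The image of $\sigma$ consists of $1$ and the free generators, so $\sigma$ is a continuous Schreier transversal. If $Q$ is locally compact, then $N$ is a free topological group by Corollary \ref{schreierlc}.

For the converse, note that $N$ is non-trivial, since it contains $\sigma(q)\sigma(q^{-1})\neq1$ for any $q\neq1$. Hence Theorem \ref{normaltheorem} applies.
\end{proof}

\begin{example}
Let $A$ be the additive group $\bbq$ with its usual topology, or an infinite-dimensional Banach space. The Cartesian subgroup of $A\ast(\bbz/2\bbz)$ is closed, has a continuous Kurosh system, and meets all conjugates of the factors trivially. Nevertheless, it is not a free topological group on any space. Likewise, the kernel of $F(A)\to A$ is closed and has a continuous Schreier transversal, but it is not a free topological group.

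Thus local compactness cannot be omitted from Corollary \ref{kuroshlc} or Corollary \ref{schreierlc}. In particular, for subgroups that are not open, the $k_\omega$ hypothesis cannot simply be deleted from the classical subgroup theorems, even for countable groups.
\end{example}

\section{Summary of implications}\label{sectionsummary}

The diagram below concerns either of the two kernels $N$ in Theorem \ref{ifftheorem}, formed from arbitrary non-trivial topological groups. We write $Q$ for the quotient by $N$. The ``rewriting maps'' are the maps of Theorem \ref{rewritingtheorem} for the transversals used in Section \ref{sectionnormal}. Only the upward arrow needs an extra hypothesis, so the four conditions are equivalent when $Q$ is metrizable.

\[\xymatrix@C=5pc@R=3.5pc{
\txt{$Q$ is\\ locally compact} \ar@{=>}[r]^-{\text{Thm. \ref{rewritingtheorem}}} & \txt{$N$ is determined by\\ the rewriting maps} \ar@{=>}[d]\\
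\txt{$N$ is a retract of a\\ free topological group} \ar@{=>}[u]^-{Q\text{ metrizable}}_-{\text{Lem. \ref{obstructionlemma}}} & \txt{$N$ is a free\\ topological group} \ar@{=>}[l]
}\]

\end{document}
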